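\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{ON A FORMULATION OF THE EINSTEIN EQUATIONS IN EVERY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $n\geq4$ we give a differential system on an open set of $\mathbb R^{2n-2}$ whose solutions describe, locally, all Einstein $n$-manifolds of indefinite signature. It extends Nurowski's system on $\mathbb R^6$ and has weaker hypotheses even for $n=4$. For $n\geq5$ and generic Weyl curvature, his elliptic fibration is replaced by a fibration by Calabi--Yau varieties. Each fibre, with its polarisation, determines the Weyl tensor up to scale and rotation.
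\end{abstract}

\noindent
Fix $n\geq4$ and put $m=n-2$. The indices $a,b,c$ run from $1$ to $m$, are summed when repeated, and are moved with a constant matrix $\eta={\rm diag}(\pm1,\dots,\pm1)$. On an open set $\cU\subset\mathbb R^{2n-2}$ consider real 1-forms $(\La,F^a,T,E^a)$ subject to three conditions:
\begin{itemize}
\item[\bf i)] they form a coframe, whose dual frame we call $(Y,f_a,X,e_a)$;
\item[\bf ii)] for some 1-forms $\om_{ab}=-\om_{ba}$,
\begin{equation}
\dd\La\equiv E_a\wedge F^a,\qquad
\dd F^a\equiv-\om^a{}_b\wedge F^b+E^a\wedge T\pmod\La,
\label{sys}
\end{equation}
and, only when $n=4$,
\begin{equation}
\dd T\wedge\La\wedge F^1\wedge F^2\wedge T=0;
\label{frob}
\end{equation}
\item[\bf iii)] the single scalar equation $\dd E^a(f_a,X)=0$ holds.
\end{itemize}
We shall show that {\bf i)} and {\bf ii)} produce a pseudo-Riemannian $n$-manifold, and that {\bf iii)} amounts to the Einstein equations for it. We then prove the converse and study the fibration to which it leads.

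The model is Nurowski's system \cite{N1}
\begin{equation}
\begin{aligned}
\dd F&=(\Omega-\bar\Omega)\wedge F+E\wedge T+\Gamma\wedge\La,\\
\dd T&=\bar\Gamma\wedge F+\Gamma\wedge\bar F-(\Omega+\bar\Omega)\wedge T,\\
\dd\La&=\bar E\wedge F+E\wedge\bar F+(\Omega+\bar\Omega)\wedge\La,\\
\dd E&=2\Omega\wedge E+\bar F\wedge T+\alpha\La\wedge F,
\end{aligned}
\label{nur}
\end{equation}
which describes Lorentzian Einstein 4-metrics with nonzero Weyl tensor. Its solutions satisfy {\bf i)}--{\bf iii)} with $\eta$ the identity, $\sqrt2F=F^1+iF^2$ and $\sqrt2E=E^1+iE^2$. We keep just one component of the equation for $\dd E$. Of the equation for $\dd T$ we keep one component if $n=4$, and nothing if $n\geq5$.

\begin{lemma}
Under {\bf i)} and {\bf ii)}, the distribution $\mathcal V$ annihilated by $\La,F^a,T$ is integrable.
\end{lemma}
Let $\mathcal I$ be the ideal generated algebraically by these forms. By (\ref{sys}) it contains $\dd\La$ and $\dd F^a$. Differentiating the second congruence gives $E^a\wedge\dd T\in\mathcal I$ for every $a$. Modulo $\mathcal I$, the form $\dd T$ is a 2-form in the $E^a$, so it vanishes if $m\geq3$. If $m=2$ it vanishes by (\ref{frob}). The Frobenius theorem now applies. $\Box$

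Condition (\ref{frob}) cannot be left out. In coordinates $(u,v,w^a,z^a)$ on $\mathbb R^6$, with $\eta$ the identity, take
\begin{gather*}
\La=\dd u-w_a\dd z^a,\qquad T=-\dd v-z^1\dd z^2,\qquad E^a=\dd z^a,\\
F^1=\dd w^1+(v+z^1z^2)\dd z^1,\qquad F^2=\dd w^2+v\,\dd z^2.
\end{gather*}
These forms satisfy {\bf i)}, {\bf iii)} and (\ref{sys}) with $\om_{ab}=0$. However, $\dd T=-E^1\wedge E^2$, so $\mathcal V$ is not integrable.

Below, products of 1-forms written without a wedge are symmetric.

\begin{lemma}
Under {\bf i)} and {\bf ii)}, there is exactly one function $t$ such that
\[
G=F_aF^a-2\La(T+t\La)
\]
is invariant along the leaves of $\mathcal V$.
\end{lemma}
By Lemma 1, Lie derivatives along sections $V$ of $\mathcal V$ preserve the ring of polynomials in $\La,F^a,T$ with function coefficients. On this ring $\cL_V$ depends linearly, over functions, on $V$. From (\ref{sys}),
\[
\cL_{e_a}\La\equiv F_a,\qquad \cL_{e_a}(F_bF^b)\equiv2F_aT\pmod\La.
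\]
Hence $G_0=F_aF^a-2\La T$ satisfies $\cL_{e_a}G_0=\La\beta_a$, where $\beta_a$ is linear in $\La,F^b,T$. Apply the identity $[\cL_{e_a},\cL_{e_b}]=\cL_{[e_a,e_b]}$ to $G_0$ and reduce modulo $\La$. The result is $F_a\beta_b\equiv F_b\beta_a$. Since the $F_a$ are independent and $m\geq2$, there is one function $h$ with $\beta_a\equiv hF_a$ for all $a$. Therefore
\[
\cL_{e_a}G\equiv(h-4t)\La F_a\pmod{\La^2},
\]
and we must take $t=h/4$. With this choice $\cL_{e_a}G=\theta_a\La^2$ for some functions $\theta_a$. The same commutator identity, now applied to $G$ and reduced modulo $\La^2$, gives $\theta_bF_a=\theta_aF_b$. Thus $\theta_a=0$. $\Box$

From now on we write $T$ for $T+t\La$. This changes neither $X$ and $f_a$ nor the conditions {\bf i)}--{\bf iii)}. We shrink $\cU$ so that the leaves are the connected fibres of a submersion $\pi:\cU\to\cM$ onto a connected $n$-manifold. Then $G=\pi^*g$ for a metric $g$ on $\cM$. If $\eta$ has signature $(p,q)$, then $g$ has signature $(p+1,q+1)$.

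At each point of $\cU$ the vectors $(Y,f_a,X)$ project to a null frame of $g$, which we denote by the same letters. Its nonzero scalar products are $g(X,Y)=-1$ and $g(f_a,f_b)=\eta_{ab}$. Our curvature convention is $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\begin{lemma}
The map sending a point of $\cU$ to the direction of $X$ is a local diffeomorphism into the bundle $\cP$ of null directions of $\cM$. Moreover,
\begin{equation}
R(X,f_b)X\equiv\dd E^a(f_b,X)\,f_a\pmod X.
\label{tid}
\end{equation}
\end{lemma}
Pull the Levi-Civita connection back to $\pi^*T\cM$ and write
\begin{gather*}
\nabla X=\hat AX-\hat E^af_a,\qquad \nabla Y=-\hat AY-\hat\Gamma^af_a,\\
\nabla f_b=\hat\om^a{}_bf_a-\hat E_bY-\hat\Gamma_bX,\qquad \hat\om_{ab}=-\hat\om_{ba}.
\end{gather*}
The torsion vanishes, so
\begin{equation}
\begin{aligned}
\dd\La&=\hat E_a\wedge F^a+\hat A\wedge\La,\\
\dd F^a&=-\hat\om^a{}_b\wedge F^b+\hat E^a\wedge T+\hat\Gamma^a\wedge\La,\\
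\dd T&=\hat\Gamma_a\wedge F^a-\hat A\wedge T.
\end{aligned}
\label{first}
\end{equation}
Differentiating $\nabla X$ once more gives
\begin{equation}
R(\cdot,\cdot)X\equiv-\big(\dd\hat E^a-\hat A\wedge\hat E^a+\hat\om^a{}_b\wedge\hat E^b\big)f_a\pmod X.
\label{second}
\end{equation}
Put $D_a=E_a-\hat E_a$ and $\sigma_{ab}=\om_{ab}-\hat\om_{ab}$. Subtracting (\ref{first}) from (\ref{sys}) we obtain
\[
D_a\wedge F^a\equiv0,\qquad \sigma_{ab}\wedge F^b\equiv D_a\wedge T\pmod\La.
\]
By Cartan's lemma the first relation gives $D_a\equiv D_{ab}F^b$ with $D_{ab}$ symmetric. The second, evaluated on $(X,f_b)$, reads $\sigma_{ab}(X)=-D_{ab}$. Its left side is skew, so $D_{ab}=0$. Thus $E^a=\hat E^a+c^a\La$ for some functions $c^a$.

It follows that $\nabla_{e_a}X\equiv-f_a$ modulo $X$, which proves the first assertion. It also follows that $\hat E^a$ vanishes on $f_b$ and $X$. Since $\dd\La(f_b,X)=0$, we have $\dd E^a(f_b,X)=\dd\hat E^a(f_b,X)$. Evaluating (\ref{second}) on $(f_b,X)$ now gives (\ref{tid}). $\Box$

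\begin{theorem}
Let $(\La,F^a,T,E^a)$ satisfy {\bf i)} and {\bf ii)}. The metric $g$ on $\cM$ satisfies $R_{ij}=\lambda g_{ij}$, with a constant $\lambda$, if and only if {\bf iii)} holds.
\end{theorem}
Proof.\\
The endomorphism $u\mapsto R(u,X)X$ annihilates $X$ and takes values in $X^\perp$. Its trace is therefore given by (\ref{tid}):
\[
\Ric(X,X)=-\dd E^a(f_a,X).
\]
So the Einstein equations imply {\bf iii)}.

Suppose that {\bf iii)} holds. Fix a point of $\cU$ and use its frame to parametrise null vectors by
\begin{equation}
k(z)=X+z^af_a+\tfrac12z_az^aY.
\label{kz}
\end{equation}
By Lemma 3, the polynomial $\Ric(k(z),k(z))$ vanishes for small $z$, hence identically. Its coefficients show that $\Ric$ vanishes on the pairs $(X,X)$, $(X,f_a)$, $(Y,f_a)$, $(Y,Y)$, and that $\Ric(f_a,f_b)=-\eta_{ab}\Ric(X,Y)$. Thus $\Ric=\lambda g$ for a function $\lambda$, which is constant by the contracted Bianchi identity. $\Box$

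To state the converse, let $W$ be the Weyl tensor and let $k\neq0$ be null. On the screen space $S_k=k^\perp/\langle k\rangle$ define
\[
\Psi(k)v=W(k,v)k\ \bmod k,\qquad \Delta(k)=\det\Psi(k).
\]
The operator $\Psi(k)$ is self-adjoint, trace-free and quadratic in $k$, so $\Delta$ is homogeneous of degree $2m$. For an Einstein metric, $W$ may be replaced by $R$ in this definition. Let $\cN$ be the manifold of null vectors with $|\Delta(k)|=1$. It is a double cover of the part of $\cP$ on which $\Delta\neq0$.

\begin{theorem}
Let $(\cM,g)$ be an Einstein manifold of dimension $n\geq4$ and indefinite signature.
\begin{itemize}
\item[a)] Near every point of $\cP$ there is a solution of {\bf i)}--{\bf iii)} whose leaves lie in the fibres of $\cP$ and whose metric is $g$.
\item[b)] Near every point of $\cN$ there is such a solution for which $X$ projects to the tautological vector $k$ and
\begin{equation}
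\begin{aligned}
\dd\La&=E_a\wedge F^a+A\wedge\La,\\
\dd F^a&=-\om^a{}_b\wedge F^b+E^a\wedge T+\Gamma^a\wedge\La,\\
\dd T&=\Gamma_a\wedge F^a-A\wedge T,\\
\dd E^a&=A\wedge E^a-\om^a{}_b\wedge E^b+\Psi^a{}_bF^b\wedge T\\
&\quad+P^a{}_{bc}F^b\wedge F^c+\alpha^a{}_b\La\wedge F^b,\\
\Psi^a{}_a&=0,\qquad\det(\Psi^a{}_b)=\pm1.
\end{aligned}
\label{normal}
\end{equation}
Here $A$, $\Gamma^a$, $\om_{ab}=-\om_{ba}$ are 1-forms and $\Psi^a{}_b$, $P^a{}_{bc}$, $\alpha^a{}_b$ are functions. This solution is unique up to a simultaneous $O(\eta)$-valued rotation of $F^a$ and $E^a$.
\end{itemize}
Every coframe satisfying (\ref{normal}) is locally of the kind described in b).
\end{theorem}
Proof.\\
Choose, locally on $\cP$, a null frame $(Y,f_a,X)$ in which $X$ spans the tautological direction. Take the dual forms and put $E^a=\hat E^a$. Along a fibre, the forms $\hat E^a$ are the components of the derivative of this direction, so {\bf i)} holds. Equations (\ref{first}) give {\bf ii)}, and Theorem 1 gives {\bf iii)}. This proves a).

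On $\cN$ take $X=k$. The bracket in (\ref{second}) is a 2-form in $\La,F^a,T$, and its $F^b\wedge T$ coefficients are the entries of $\Psi(k)$. So (\ref{normal}) holds precisely when this 2-form has no $\La\wedge T$ term, that is, when $R(Y,X)X$ is proportional to $X$. Apart from rotations of the $f_a$, the frames with the given $X$ are related by
\[
Y\mapsto Y+c^af_a+\tfrac12c_ac^aX,\qquad f_a\mapsto f_a+c_aX.
\]
Such a change adds $-\Psi^a{}_bc^bf_a$ to $R(Y,X)X$ modulo $X$. As $\Psi(k)$ is invertible, exactly one choice of $c^a$ removes the unwanted term. This proves existence.

Now take any coframe satisfying (\ref{normal}). The first three equations give $\cL_{e_a}G_0=0$, so $t=0$ in Lemma 2. They also say that $A,\om_{ab},E^a,\Gamma^a$ solve the first structure equations (\ref{first}), whose solution is unique. Hence these are the Levi-Civita forms. By Theorem 1 the metric is Einstein, and by Lemma 3 the projection of $X$ defines a local diffeomorphism into $\cN$. The absence of a $\La\wedge T$ term fixes $Y$ as above, and only the rotations remain. This proves uniqueness and the last assertion. $\Box$

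In Lorentzian dimension four one can rotate $\Psi$ to ${\rm diag}(1,-1)$, and (\ref{normal}) then becomes (\ref{nur}); compare \cite{N2}. The forms (\ref{nur}) live on a fibration by elliptic curves, with the branch points removed, and $E$ restricts to the holomorphic differential of each fibre \cite{N2}. We now find the corresponding fibration for general $n$.

Complexify a tangent space of $\cM$. Let $Q\subset\mathbb P^{n-1}$ be its quadric of null directions, which has dimension $m$. The screen spaces form a bundle $S\cong S^*$ on $Q$, with $TQ=S(1)$. A complex Weyl tensor $W$ gives sections $\Psi$ of $\Sym^2_0S(2)$ and $\Delta$ of $\cO(2m)$, where the subscript $0$ means trace-free. Let $B$ be the divisor $\Delta=0$, and define the double cover of $Q$ branched along $B$ by
\begin{equation}
\tilde Q_W:\qquad y^2=\Delta(k),\qquad (k,y)\sim(\tau k,\tau^my).
\label{cover}
\end{equation}
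The varieties $\tilde Q_{W(x)}$, $x\in\cM$, are the fibres of our fibration. For $v_1,\dots,v_m\in k^\perp$ put
\[
\mu_k(v_1,\dots,v_m)={\rm vol}(k,v_1,\dots,v_m,l),\qquad g(k,l)=-1.
\]
This does not depend on $l$, and it defines a nowhere vanishing section $\mu$ of $K_Q(m)$. Thus $\mu/y$ is an $m$-form on $\tilde Q_W$.

For $n=4$ we have $Q=\mathbb P^1\times\mathbb P^1$, and $\Delta$ is a constant times the product of the two Weyl quartics. For a Lorentzian metric of Petrov type I, the variety (\ref{cover}) is then the Kummer surface $(C\times\bar C)/\pm1$, where $C$ is Nurowski's elliptic curve.

Assume from now on that $n\geq5$. Call $W$ {\em regular} if, at each $[k]\in Q$, differentiating $\Psi$ and restricting to its kernel gives a surjection
\[
T_{[k]}Q\longrightarrow\Sym^2(\ker\Psi(k))^*.
\]

\begin{lemma}
The tensors that are not regular lie in a proper algebraic subset of the space of Weyl tensors.
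\end{lemma}
Take a null frame with $X=k$. If $h_{ab}$ is symmetric and trace-free, then $h_{ab}(F^a\wedge T)\otimes(F^b\wedge T)$ is a Weyl tensor with $\Psi(k)=\pm h$. So $(W,[k])\mapsto\Psi(k)$ is a submersion onto the total space of $\Sym^2_0S(2)$.

Among all symmetric forms, those of corank $r$ make up a submanifold whose normal space consists of the symmetric forms on the kernel. If $r<m$, every symmetric form on the kernel extends to a trace-free one. Hence the trace-free forms of corank $r<m$ also make up a submanifold, with the same normal space.

By generic smoothness, for $W$ outside a proper algebraic subset, $\Psi$ is transverse to all these submanifolds and to the zero section. The zero section has codimension $m(m+1)/2-1>m$, so $\Psi$ misses it. Such a $W$ is regular. $\Box$

In particular, in each signature the regular tensors include an open dense set of real Weyl tensors. They all occur in solutions of the Einstein equations.

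\begin{lemma}
For any $\lambda$ and any signature, every real Weyl tensor occurs at a point of an analytic metric with $R_{ij}=\lambda g_{ij}$.
\end{lemma}
This realisation result goes back to Gasqui \cite{Gas}. We include an argument that does not depend on the signature. Take an analytic metric whose curvature at a point $o$ has the given Weyl part and has Ricci tensor $\lambda g$. Let $h,K$ be the fundamental forms of a nondegenerate analytic hypersurface through $o$, in coordinates centred at $o$ in which $h(o)$ is diagonal. They satisfy the Einstein constraints at $o$.

Replace $h$ by $e^{2u}h$, and regard $u$, $K_{22}$ and $K_{1j}$, $j\geq2$, as unknowns. Near $o$ the constraints can be solved for $\partial_1^2u$, $\partial_1K_{22}$ and $\partial_1K_{1j}$. Apply the Cauchy--Kovalevskaya theorem, taking $u=\partial_1u=0$ and the old values of $K$ on $x^1=0$. The resulting data have the old 2-jet of $h$ and the old 1-jet of $K$ at $o$. Their analytic Cauchy development is an Einstein metric. The Gauss, Codazzi and Einstein equations express its curvature at $o$ through these jets, so this curvature is the prescribed one. $\Box$

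Let $\Sigma_r\subset Q$ be the set where $\Psi$ has corank at least $r$. Near a point of corank $r$ we can split the symmetric form $\Psi$ into an invertible block and an $r\times r$ block $s$ that vanishes at the point. Then
\begin{equation}
\Delta=({\rm unit})\cdot\det s.
\label{local}
\end{equation}
Regularity means that the entries $s_{ij}$, $i\leq j$, are part of a local coordinate system. For regular $W$ this has the following consequences.
\begin{itemize}
\item $\Sigma_r$ is empty or has pure codimension $r(r+1)/2$ in $Q$.
\item The multiplicity of $B$ at a point equals the corank of $\Psi$ there.
\item $B$ is a connected hypersurface with singular set $\Sigma_2$, so it is normal and irreducible.
\item Along $\Sigma_2\setminus\Sigma_3$ its local equation is $s_{11}s_{22}=s_{12}^2$.
\end{itemize}
We shall also use the formula of Harris and Tu \cite{HT}. If the locus where a symmetric map $H^*\to H$ of vector bundles has corank at least two is empty or of codimension three, then its class is $4(c_1c_2-c_3)(H)$. In our case $H=S(1)=TQ$.

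\begin{theorem}
Let $n\geq5$ and let $W$ be regular. Then $\tilde Q_W$ is a Calabi--Yau variety of dimension $n-2$, in the following sense. It is projective, irreducible and normal, its singularities are canonical, its dualising sheaf is freely generated by $\mu/y$, and $H^i(\tilde Q_W,\cO)=0$ for $0<i<n-2$. For $n=5$ its singularities are exactly $80$ ordinary double points.

If $W$ is the Weyl tensor of an Einstein metric at $x$, then the map $k\mapsto(k,\sqrt{\Delta(k)})$ from the fibre $\cN_x$ to $\tilde Q_W$ pulls $\mu/y$ back to $E^1\wedge\dots\wedge E^m$, up to a nonzero locally constant factor.
\end{theorem}
Proof.\\
Over a chart with coordinates $z^a$, the variety is the hypersurface $y^2=\Delta(z)$. Its dualising sheaf is generated by the residue $\dd z^1\wedge\dots\wedge\dd z^m/y$, which is a unit times $\mu/y$. The direct image of its structure sheaf on $Q$ is $\cO\oplus\cO(-m)$. Since $H^i(Q,\cO(j))=0$ for $0<i<m$ and all $j$, we obtain the stated vanishing. We also see that $\tilde Q_W$ is connected.

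By (\ref{local}), over a point of $B$ the variety is analytically a product of a smooth germ with
\[
Z_r=\{(s,y):y^2=\det s\},
\]
where $s$ runs over all symmetric $r\times r$ matrices. The fundamental theorems of invariant theory \cite{Weyl} identify $Z_r$ with the quotient of the space of all $r\times r$ matrices $M$ by $SO(r,\mathbb C)$, through $s=M^tM$ and $y=\det M$. By Boutot's theorem \cite{Bou}, the quotient of a smooth affine variety by a reductive group has rational singularities. So $\tilde Q_W$ has rational singularities. In particular it is normal, hence irreducible. It is also Gorenstein, and rational Gorenstein singularities are canonical \cite[Corollary 5.24]{KM}.

For $n=5$ the set $\Sigma_3$ is empty, and over each point of $\Sigma_2$ there is the ordinary double point $y^2=s_{11}s_{22}-s_{12}^2$. If $\xi$ is the hyperplane class of $Q$, then
\[
c(TQ)=\frac{(1+\xi)^5}{1+2\xi}=1+3\xi+4\xi^2+2\xi^3,\qquad \int_Q\xi^3=2.
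\]
The number of double points is therefore $4(3\cdot4-2)\cdot2=80$.

Finally, on $\cN_x$ we have $\dd k\equiv-E^af_a$ modulo $k$, and ${\rm vol}(X,f_1,\dots,f_m,Y)=\pm1$. Hence $\mu$ pulls back to $\pm E^1\wedge\dots\wedge E^m$, while $y$ is locally constant with $y^4=1$. $\Box$

We note that, as in four dimensions, the fibre degenerates when $W$ is algebraically special. Suppose that $W$ has a multiple aligned null direction \cite{CMPP}. This means that, in some null frame, all components of $W$ with more arguments $X$ than $Y$ vanish. Let $b_\epsilon$ be the boost $X\mapsto X/\epsilon$, $Y\mapsto\epsilon Y$. Then $b_\epsilon^*W$ stays bounded as $\epsilon\to0$, and (\ref{kz}) gives $k(\epsilon z)=\epsilon b_\epsilon k(z)$. Therefore
\[
\Delta_W(k(\epsilon z))=\epsilon^{2m}\Delta_{b_\epsilon^*W}(k(z)),
\]
so $|\Delta(k(z))|\leq{\rm const}\,|z|^{2m}$ near $0\in\mathbb C^m$. Either $\Delta$ vanishes identically, or $\mu/y$ is not square integrable. In the second case $\mu/y$ cannot extend holomorphically to a resolution. In both cases $\tilde Q_W$ fails to be a normal variety with canonical singularities.

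A regular tensor has $\Psi(k)\neq0$ for every $k$, so it has no principal null directions in the usual sense. The last theorem shows that the divisor $B$ takes over their role.

\begin{theorem}
Let $n\geq5$, let $W$ be a regular Weyl tensor, and let $W'$ be any Weyl tensor. If $\Delta_{W'}$ is a nonzero constant multiple of $\Delta_W$ on the null cone, then $W'$ is a multiple of $W$. Consequently, $(\tilde Q_{W'},\cO(1))$ is isomorphic to $(\tilde Q_W,\cO(1))$ if and only if $W'$ is obtained from $W$ by a rescaling and a transformation in $O(n,\mathbb C)$.
\end{theorem}
Proof.\\
Primes will mark the objects defined by $W'$. We first show that $\Sigma_2'=\Sigma_2$. The corank of $\Psi'$ at a point is at most the multiplicity of $B$, so $\Sigma'_2\subset\Sigma_2$. Every component of $\Sigma_2'$ has codimension at most three, and is therefore a component of $\Sigma_2$. At a point of $\Sigma_2'\setminus\Sigma_3$ the block $s'$ in (\ref{local}) has size two, and the quadratic part of $\det s'$ has rank three. So the three entries of $s'$ have independent differentials, and $\Sigma_2'$ is generically reduced. By the Harris--Tu formula, $\Sigma_2'$ and $\Sigma_2$ have the same degree. Hence they coincide.

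Next consider the cokernels
\begin{equation}
0\to S(-2)\stackrel{\Psi}{\longrightarrow}S\to\cC\to0,\qquad
0\to S(-2)\stackrel{\Psi'}{\longrightarrow}S\to\cC'\to0.
\label{res}
\end{equation}
These resolutions show that $\cC$ and $\cC'$ are Cohen--Macaulay sheaves of rank one on the normal variety $B$. They are therefore reflexive. On the smooth part of $B$ they are line bundles, and the adjugates of $\Psi$ and $\Psi'$ identify the square of each with $\cO(2m-2)$. Thus the reflexive sheaf $L=\mathcal Hom(\cC,\cC')$ has trivial square there.

At a point of $\Sigma_2\setminus\Sigma_3$, the completed local ring of $B$ is that of a quadratic surface cone times a smooth germ. Its divisor class group is $\mathbb Z/2$. Both $\cC$ and $\cC'$ need two generators at this point, so both represent the nonzero class, and $L$ is free. Hence $L$ is a line bundle on $B\setminus\Sigma_3$. By normality its square is trivial on all of $B\setminus\Sigma_3$, so $L$ defines an \'etale double cover of that set.

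We now use two classical results. By Grothendieck's purity theorem \cite[X, 3.3 and 3.4]{SGA}, finite \'etale covers of a local complete intersection extend across closed subsets of codimension at least three. The set $\Sigma_3$ is empty or has codimension five in $B$, so our cover extends to $B$. By the Lefschetz theorem \cite[\S7]{Mil}, an ample divisor in a smooth projective variety of dimension at least three has the same fundamental group as that variety. So $B$, like $Q$, is simply connected. The cover is therefore trivial, and so is $L$. By reflexivity, $\cC\cong\cC'$.

To lift this isomorphism to (\ref{res}) we need
\begin{equation}
H^1(Q,S\otimes S(-2))=0,\qquad H^0(Q,S\otimes S)=\mathbb C.
\label{bott}
\end{equation}
Decompose $S\otimes S=\cO\oplus\bigwedge^2S\oplus\Sym_0^2S$. We have $H^1(\cO(-2))=0$. Also $\bigwedge^2S(-2)=\Omega^2_Q$ has no $H^1$, because a quadric has only Hodge classes of type $(p,p)$.

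For the third summand we use Bott's theorem \cite{Bott}. An irreducible homogeneous bundle of highest weight $\nu$ has no cohomology if $\nu+\rho$ is singular. Otherwise it has cohomology only in the degree equal to the number of positive roots that are negative on $\nu+\rho$. For $\Sym_0^2S(-2)$ we have
\[
\nu=(-2,2,0,\dots),\qquad \rho=(\tfrac n2-1,\tfrac n2-2,\dots).
\]
If $n\geq6$, the first and third entries of $\nu+\rho$ agree, so it is singular. If $n=5$, then $\nu+\rho=(-\frac12,\frac52)$, and the degree is two. This proves the first part of (\ref{bott}). The highest weights of the summands of $\bigwedge^2S$ and $\Sym^2_0S$ have first entry zero and second entry positive. They are not dominant, so these bundles have no sections. This proves the second part.

By the first part of (\ref{bott}), the isomorphism $\cC\to\cC'$ lifts to endomorphisms $u$ of $S$ and $v$ of $S(-2)$ with $u\Psi=\Psi'v$. By the second part, $u$ and $v$ are scalars. We have $u\neq0$, and hence $v\neq0$, so $\Psi'$ is a multiple of $\Psi$. For $n\geq5$ the Weyl tensors form an irreducible $SO(n,\mathbb C)$-module, so the nonzero equivariant map $W\mapsto\Psi$ is injective. Thus $W'$ is a multiple of $W$.

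For the last assertion observe that
\[
H^0(\tilde Q_W,\cO(1))=H^0(Q,\cO(1))\oplus H^0(Q,\cO(1-m))=H^0(Q,\cO(1)).
\]
The complete linear system of $\cO(1)$ therefore recovers the covering map onto $Q$. An isomorphism of the polarised varieties induces a projective automorphism of $Q$ taking $B$ to $B'$. This automorphism comes from $O(n,\mathbb C)$, and the first assertion applies. The opposite implication is immediate from (\ref{cover}). $\Box$

The restriction $n\geq5$ is sharp. For $n=4$ one may multiply the two Weyl quartics by $c$ and $1/c$ without changing $\Delta$. Theorem 4 and the first part of Theorem 3 concern only complexified tensors, so they apply to Riemannian metrics as well.

We close with the sources of the ideas used above. The normalisation in Theorem 2 follows the four-dimensional construction of Nurowski \cite{N2} and of Nurowski, Hughston and Robinson \cite{NHR}. The latter paper also expresses the Einstein condition, for a given 4-metric, through one component of $\dd E$. Reducing the field equations to $\Ric(k,k)=0$ is the device of the null surface formulation of Frittelli, Kozameh and Newman \cite{FKN}, which Gallo \cite{Gal} extended to higher dimensions. Theorem 1 is a coframe counterpart of that formulation, and for $n\geq5$ it derives the integrability of the fibres from (\ref{sys}) instead of assuming it. The operator $\Psi$ is the curvature used by Holland and Sparling \cite{HS} and by Makhmali \cite{Mak} for general causal structures.

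Studying a symmetric determinantal hypersurface through its cokernel sheaf is a classical method \cite{Bea,CC}. Calabi--Yau double covers with symmetric determinantal branch loci are studied, for example, by Katz and Schimannek \cite{KS}. I know of no earlier work that attaches such varieties to Weyl tensors in dimension $n\geq5$, or that recovers the Weyl tensor from them.

\end{document}
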